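# Time-periodic solutions of the damped Euler equations on ℝᵈ: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Tsuda proved existence, uniqueness, spatial decay and asymptotic stability of small time-periodic solutions of the damped compressible Euler equations on $\mathbb R^d$, $d\ge3$. We give a short proof based on one unweighted energy inequality and the Newtonian potential. It needs no spectral analysis and no splitting of the equations into low and high frequencies. Existence, uniqueness and stability require no spatial weight on the force, and the density decays one power faster than was known. One Sobolev index in the original existence theorem must be corrected, and we prove that the correction is necessary.

## 1. Introduction

Consider
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\nabla P(\rho)+\rho v=\rho g \tag{1}
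$$
on $\mathbb R^d$, near a constant state $(\rho_*,0)$. The pressure $P$ is smooth, $P'(\rho_*)>0$, and $g$ is $T$-periodic in time. By scaling we take $\rho_*=P'(\rho_*)=1$. Throughout, $d\ge3$, $s\ge[d/2]+2$ is an integer, and $a=\log\rho$.

### Known results

For compressible Navier–Stokes flow on $\mathbb R^d$, stable periodic solutions were constructed by Ma, Ukai and Yang [8] for $d\ge5$, by Kagei and Tsuda [5] for $d\ge3$ and odd forces, and by Tsuda [14] without symmetry. Deguchi [3] treats the Navier–Stokes–Fourier system on $\mathbb R^3$ in Besov spaces. Tan, Xu and Wang [12] studied (1) in a periodic box.

For (1) on $\mathbb R^d$, the best result and the only proof I know are due to Tang and Tsuda [13]. They split the system into low and high frequencies. The low frequencies are treated by spectral resolution and pointwise kernel bounds for the period map. The high frequencies are treated by a hierarchy of weighted energy estimates. Stability needs a further energy argument.

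### Statement

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$. The spaces $L^p_\ell$ and $H^k_\ell$ consist of those $f$ with $\langle x\rangle^\ell f$ in $L^p$ and $H^k$. The symbols $C_T$, $C^1_T$, $L^p_T$ denote spaces of $T$-periodic functions of time, normed over one period. With $2^*=2d/(d-2)$, define the Hilbert spaces
$$
D^k=\{f\in L^{2^*}:\nabla f\in H^{k-1}\},\qquad Y^k=D^k\times (H^k)^d,
$$
$$
\|f\|_{D^k}=\|\nabla f\|_{H^{k-1}},\qquad |(a,v)|_k^2=\|v\|^2+\|\nabla(a,v)\|_{H^{k-1}}^2 .
$$

We also need the solution class $X^s$ of [13]. Fix a Fourier multiplier $P_1$ whose symbol lies in $C_c^\infty$ and equals $1$ near the origin, and let $P_\infty=1-P_1$. Put
$$
\|(a,v)\|_Z=\|a\|_{L^\infty_{d-2}}+\|(\nabla a,v)\|_{L^\infty_{d-1}\cap L^2}+\|\nabla(\nabla a,v)\|_{L^2_1},
$$
$$
\|(a,v)\|_{X^s}=\|P_1(a,v)\|_{C^1_TZ}+\|P_\infty(a,v)\|_{C_TH^s_{d-1}}+\|(\partial_ta,\partial_t\rho)\|_{C_TH^{s-1}} .
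$$
The first two terms are those of [13], and the third dominates the remaining terms there.

**Theorem 1.** There are $\delta,r,C>0$, depending only on $d,s,T,P$ and the cut-off $P_1$, such that the following hold whenever $\|g\|_{L^2_TH^s}\le\delta$.

**(a) Existence and uniqueness.** System (1) has a solution $(a_p,v_p)\in C_TY^s$ with
$$\sup_t|(a_p,v_p)|_s\le C\|g\|_{L^2_TH^s}.$$
It is the only solution in $C_TY^s$ of norm at most $r$.

**(b) Stability.** Let $g\in L^2_TH^{s+1}$ and $\|e_0\|_{H^s}\le\delta$. Then (1) has a unique solution with $e=(a-a_p,v-v_p)\in C([0,\infty);H^s)$ and $e(0)=e_0$. It satisfies
$$
\|e(t)\|_{H^s}^2+\int_0^t|e|_s^2\,d\tau\le C\big(1+\|g\|_{L^2_TH^{s+1}}^2\big)\|e_0\|_{H^s}^2,
\qquad \lim_{t\to\infty}\|e(t)\|_{W^{1,\infty}}=0 .
$$

**(c) Spatial decay.** If $N:=\|g\|_{L^2_TH^s_{d-1}}<\infty$, then $(a_p,v_p)\in C_TH^s$ and
$$|(a_p,v_p)|+|\nabla(a_p,v_p)|\le CN\langle x\rangle^{1-d}.$$

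**(d) The norm of [13].** If $N\le1$ and $g\in C_TL^\infty_d$, then $(a_p,v_p)\in X^s$ and
$$\|(a_p,v_p)\|_{X^s}\le C\big(N+\|g\|_{C_TL^\infty_d}\big).$$

### Relation to the theorems of Tang and Tsuda

Put
$$[g]_s=\|g\|_{C_T(L^1\cap L^\infty_d)}+\|g\|_{L^2_TH^s_{d-1}}.$$
Their existence theorem [13, Theorem 3.1] says that if $[g]_s\le\delta$, there is a periodic solution with $\|(a,v)\|_{X^s}\le C[g]_s$, unique in the ball of radius $C\delta$ in $X^s$.

In the printed definition of $[g]_s$, the last space is $H^{s-1}_{d-1}$. **With that index the theorem is false**, as we prove in Section 8. It appears to be a misprint: the proof of [13, Proposition 7.2] uses $\|g\|_{H^s_{d-1}}$, and the stability theorem there pairs $[g]_{s+1}$ with $H^{s+1}_{d-1}$.

With the index corrected, existence and the bound follow from (a) and (d). Uniqueness follows from (a), after decreasing $\delta$. Indeed, $L^\infty_{d-2}\subset L^{2^*}$ and $P_1(a,v)$ has bounded spectrum, so the first two terms of the $X^s$ norm control the $C_TY^s$ norm.

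The stability theorem of [13, Section 3] follows from (b) under either reading of $[g]_{s+1}$. Under the corrected reading its constant is independent of $g$.

### What is new

The main contribution is the proof. The energy method controls everything except the $L^2$ norm of the density perturbation. Two observations deal with this.

1. For $d\ge3$, Sobolev's inequality makes that norm unnecessary in the nonlinear terms. This gives (a) and (b) without weights.
2. For a periodic solution, the continuity equation controls the density minus its time average, and the average solves a Poisson equation. After subtracting one stationary potential, the weighted estimate follows from the unweighted one by conjugation with a slowly varying weight.

The absence of weights in (a) and (b) is also new, as is the rate $\langle x\rangle^{1-d}$ for the density. The rate in [13] is $\langle x\rangle^{2-d}$.

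The individual devices are classical. The symmetrizing variable is as in [11], the cross term in the energy goes back to Matsumura and Nishida [10], and contraction in a weaker norm is as in Kato [6]. Separating the time average is familiar for incompressible flow, see Kyed [7]. Bounded approximations of a weight are used as in Agmon [1]. No result of [13] is used.

## 2. Preliminaries

### Classical tools

We use the following standard Sobolev calculus; see [9, Chapter 2] and [2, Appendix C]. Here $k>d/2$ is an integer, so $k=s-1$ is allowed.

**(S1)** The space $M^k=W^{k,\infty}+H^k$ is an algebra, embeds in $L^\infty$, and acts boundedly by multiplication on $H^j$ for $0\le j\le k$. Also $D^k\subset M^k$: write $f=\chi*f+(f-\chi*f)$ with a mollifier $\chi$.

**(S2)** If $F$ is smooth and $F(0)=0$, then $\|F(f)\|_{D^k}\le C(\|f\|_{L^\infty})\|f\|_{D^k}$. By (S1) and the mean value formula, for $f_1,f_2$ in a bounded subset of $D^k$,
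$$\|F(f_1)-F(f_2)\|_{V}\lesssim\|f_1-f_2\|_{V},\qquad V=D^k\text{ or }H^k.$$

**(S3)** For $|\alpha|\le k$,
$$\|[\partial^\alpha,f]h\|\lesssim\|\nabla f\|_{L^\infty}\|h\|_{H^{k-1}}+\|\nabla f\|_{H^{k-1}}\|h\|_{L^\infty}.$$
If $k\le s$, the left side is also $\lesssim\|\nabla f\|_{H^{s-1}}\|h\|_{H^{k-1}}$.

We also use the local-in-time theory of symmetric hyperbolic systems. Below, the $A_j$ are real symmetric matrices and $I$ is a compact interval.

**(H1)** (Friedrichs [4]; see also [2, Chapter 2].) Let $A_j\in L^\infty(I;W^{1,\infty})$. If $u$ and $f=\partial_tu+\sum A_j\partial_ju$ belong to $L^2(I;L^2)$, then $u\in C(I;L^2)$ and
$$\tfrac{d}{dt}\|u\|^2=2\langle f,u\rangle+\textstyle\sum\langle(\partial_jA_j)u,u\rangle.$$

**(H2)** (Kato [6, Theorem I] and Duhamel's formula.) Let $k>d/2+1$, let $A_j\in L^\infty(I;M^k)\cap C(I;L^\infty)$, and let $A$ be a constant matrix. For initial data in $H^k$ and $f\in L^2(I;H^k)$, the equation $\partial_tu+\sum A_j\partial_ju+Au=f$ has a unique solution in $C(I;H^k)$.

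**(H3)** (Kato [6, Theorem II]; see also [9, Chapter 2].) Let $u_*\in C_TY^{s+1}$, and let $A_j,\Psi$ be smooth with $\Psi(\cdot,\cdot,0)=0$. For initial data in $H^s$, the equation
$$\partial_ty+\textstyle\sum A_j(u_*+y)\partial_jy=\Psi(u_*,\nabla u_*,y)$$
has a unique maximal solution in $C([0,t_*);H^s)$. It is unbounded in $H^s$ if $t_*<\infty$.

### Symmetric form

For $\rho$ near $1$ put
$$q=\int_1^\rho\frac{\sqrt{P'(\sigma)}}{\sigma}\,d\sigma,\qquad \kappa(q)=\sqrt{P'(\rho)}-1 .$$
Then $\kappa(0)=0$, and $q\mapsto a=q+O(q^2)$ is a local diffeomorphism. Only small values of $q$ will occur, so we extend these functions smoothly to $\mathbb R$. By (S2), it suffices to prove (a) and (b) with $q$ in place of $a$.

For $u=(q,v)$ and $W=(\theta,V)$ define
$$
B(W,u)=\big(V\cdot\nabla q+\theta\operatorname{div}v,\ \ V\cdot\nabla v+\theta\nabla q\big),
$$
$$
L_Wu=\big(\partial_tq+\operatorname{div}v,\ \ \partial_tv+\nabla q+v\big)+B(W,u).
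$$
Thus $L_Wu=\partial_tu+\sum A_j(W)\partial_ju+(0,v)$, where the $A_j(W)$ are symmetric and affine in $W$. With $u^\sharp=(\kappa(q),v)$ and $G=(0,g)$, system (1) becomes
$$L_{u^\sharp}u=G. \tag{2}$$

We measure source terms by
$$\|f\|_*=\sup\{\langle f,\varphi\rangle:\varphi\in H^1,\ |\varphi|_1\le1\},\qquad \|f\|_{F^k}=\|f\|_{H^k}+\|f\|_* .$$
Note that $\|G\|_*\le\|g\|$.

**Lemma 2.** We have
$$\|B(W,u)\|_*\lesssim|W|_{s-1}|u|_{s-1}, \tag{3}$$
$$\|B(W,u)\|_{F^k}\lesssim|W|_k|u|_s+|W|_{s-1}|u|_{k+1}\qquad(k=s-1,\ s). \tag{4}$$

*Proof.* Let $\varphi=(\varphi_0,\varphi')$. Since $\frac1d+\frac12+\frac1{2^*}=1$, Hölder's inequality and one integration by parts give
$$
\begin{aligned}
|\langle V\cdot\nabla q,\varphi_0\rangle|&\le\|V\|_{L^d}\|\nabla q\|\,\|\varphi_0\|_{L^{2^*}},\\
|\langle\theta\operatorname{div}v,\varphi_0\rangle|&\le\|v\|_{L^d}\big(\|\nabla\theta\|\,\|\varphi_0\|_{L^{2^*}}+\|\theta\|_{L^{2^*}}\|\nabla\varphi_0\|\big).
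\end{aligned}
$$
The terms containing $\varphi'$ are $\lesssim\|W\|_{L^\infty}\|\nabla u\|\,\|\varphi'\|$. Now (3) follows from Sobolev's inequality and $H^{s-1}\subset L^2\cap L^\infty\subset L^d$. The $H^k$ part of (4) follows from (S1) for $k=s-1$ and from (S3) for $k=s$. ∎

## 3. The linear problem

In this section $\sup_t|W|_s\le\delta_0$, where $\delta_0$ is a small constant. Constants in the stated estimates do not depend on $W$, on the time interval of a Cauchy problem, or on the parameter $\varepsilon\ge0$.

**Lemma 3 (energy inequality).** Let $k\in\{s-1,s,s+1\}$. Suppose that $u,W\in L^\infty(I;Y^k)$ and $f=(L_W+\varepsilon)u\in L^2(I;H^k)$. Then $u\in C(I;Y^k)$, and there are $c>0$ and a quadratic form $E_k\simeq|u|_k^2$ such that
$$
E_k'+cE_k\lesssim\|v\|^2+\|f\|_{H^k}^2+\mathbf 1_{k=s+1}|W|_{s+1}^2|u|_s^2 . \tag{5}
$$

*Proof.* Put
$$R=|u|_k\big(\delta_0|u|_k+\|f\|_{H^k}+\mathbf 1_{k=s+1}|W|_{s+1}|u|_s\big).$$
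Apply (H1) to $\partial^\alpha u$ for $1\le|\alpha|\le k$, bounding the commutators by (S3). Also test the equation for $v$ with $v$, noting that $\partial_tv\in L^2(I;L^2)$. This gives the continuity of $u$ and
$$
\big(\tfrac12\tfrac d{dt}+\varepsilon\big)|u|_k^2+\|v\|^2+\|\nabla v\|_{H^{k-1}}^2=-\langle v,\nabla q\rangle+O(R).
$$
By (S1), $\|B(W,u)\|_{H^{k-1}}\lesssim\delta_0|u|_k$. The two equations and an integration by parts therefore give
$$
\big(\tfrac d{dt}+2\varepsilon\big)\langle v,\nabla q\rangle_{H^{k-1}}+\|\nabla q\|_{H^{k-1}}^2
=\|\operatorname{div}v\|_{H^{k-1}}^2-\langle v,\nabla q\rangle_{H^{k-1}}+O(R).
$$
Let $E_k=\frac12|u|_k^2+\gamma\langle v,\nabla q\rangle_{H^{k-1}}$, and add $\gamma$ times the second identity to the first. The resulting right side is at most
$$\tfrac\gamma2\|\nabla q\|_{H^{k-1}}^2+\gamma^{-1}\|v\|^2+C\gamma\|v\|_{H^k}^2+CR .$$
Choose $\gamma$ small and then $\delta_0$ small. Apply Young's inequality to $R$ and drop the term $2\varepsilon E_k\ge0$. ∎

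If $u$ is periodic, multiply (5) by $e^{ct}$ and integrate over $[t-T,t]$. This gives
$$
\sup_t|u|_k^2\lesssim\int_0^T\Big(\|v\|^2+\|f\|_{H^k}^2+\mathbf 1_{k=s+1}|W|_{s+1}^2|u|_s^2\Big)dt. \tag{6}
$$

The next three estimates will give stability, existence and decay, respectively. A bar denotes the average over one period.

**Lemma 4.** Let $k\in\{s-1,s\}$. In (ii) and (iii) let $W$ be $T$-periodic. The following hold whenever the right sides are finite.

(i) If $u\in C([0,t];H^k)$, then
$$\|u(t)\|_{H^k}^2+\int_0^t|u|_k^2\lesssim\|u(0)\|_{H^k}^2+\int_0^t\|L_Wu\|_{F^k}^2 .$$

(ii) If $u\in L^\infty_TY^k$, then
$$\sup_t|u|_k\lesssim\|(L_W+\varepsilon)u\|_{L^2_TF^k}.$$

(iii) If $u\in L^\infty_TH^s$, then $u\in C_TH^s$ and
$$\sup_t\|u\|_{H^s}\lesssim\|L_Wu\|_{L^2_TH^s}+\|\bar q\| .$$

*Proof.* (i) Test $L_Wu=f$ with $u$. By (3),
$$\tfrac12\tfrac d{dt}\|u\|^2+\|v\|^2\le\langle f,u\rangle+C\delta_0|u|_k^2. \tag{7}$$
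Add a small fixed multiple of (5) and use $\langle f,u\rangle\le\|f\|_*|u|_1$. Decrease $\delta_0$ if necessary, apply Young's inequality, and integrate.

(ii) Let $f=(L_W+\varepsilon)u$. Since $q$ need not lie in $L^2$, we test with $\zeta_nu$. Here $\zeta_n(x)=\zeta(x/n)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$, and $\zeta=1$ on the unit ball. The time derivative integrates to zero and the $\varepsilon$ term is nonnegative, so
$$\int_0^T\langle\zeta_nv,v\rangle\le\int_0^T\Big(\langle v,q\nabla\zeta_n\rangle+\|f-B(W,u)\|_*\,|\zeta_nu|_1\Big).$$
We have $\|q\nabla\zeta_n\|\le\|\nabla\zeta\|_{L^d}\|q\|_{L^{2^*}(|x|\ge n)}\to0$. Dominated convergence and (3) give
$$\int_0^T\|v\|^2\le\int_0^T\big(\|f\|_*+C\delta_0|u|_k\big)|u|_1 .$$
Insert this in (6) and absorb.

(iii) Let $m=\operatorname{ess\,sup}_t\|u\|_{H^s}$ and $F=\|L_Wu\|_{L^2_TH^s}$. Integrating (7) over a period and using (6), we get $\sup_t|u|_s^2\lesssim F^2+Fm$. The equation for $q$ gives
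$$\|q(t)-\bar q\|\le\int_0^T\|\partial_tq\|\lesssim\sup_t|u|_s+F .$$
Hence $m^2\lesssim\|\bar q\|^2+F^2+Fm$, which proves the estimate. Continuity follows from Lemma 3 and $\partial_tq\in L^2_TL^2$. ∎

**Lemma 5.** Let $W\in C_TY^{s-1}$, with $\sup_t|W|_s\le\delta_0$, and let $g\in L^2_TH^s$. Then $L_Wu=G$ has a unique solution $u\in C_TY^s$, and $\sup_t|u|_s\lesssim\|g\|_{L^2_TH^s}$.

If also $W\in L^\infty_TY^{s+1}$ and $g\in L^2_TH^{s+1}$, then
$$\sup_t|u|_{s+1}\lesssim\|g\|_{L^2_TH^{s+1}}+\|g\|_{L^2_TH^s}\sup_t|W|_{s+1}. \tag{8}$$

*Proof.* Let $S$ be the time-$T$ map of $L_Wu=0$, given by (H2). By Lemma 4(i), its powers are uniformly bounded on $H^s$. Under the additional hypothesis, (5) with $k=s+1$ shows that they are uniformly bounded on $H^{s+1}$ too.

For $\varepsilon>0$, the time-$T$ map of $(L_W+\varepsilon)u=G$ has the form $u_0\mapsto e^{-\varepsilon T}Su_0+u_1$. It has the fixed point $\sum_{n\ge0}e^{-\varepsilon nT}S^nu_1$. So there is a periodic solution $u_\varepsilon$ with values in $H^s$, or in $H^{s+1}$ under the additional hypothesis.

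Lemma 4(ii), followed by (6) with $k=s+1$, gives the asserted bounds for $u_\varepsilon$, uniformly in $\varepsilon$. Since the equation is linear, a weak-$*$ limit as $\varepsilon\to0$ solves $L_Wu=G$. The limit is continuous by Lemma 3 and unique by Lemma 4(ii). ∎

## 4. Existence and uniqueness: proof of (a)

Fix $r_0>0$ so small that $|U|_s\le r_0$ implies $|U^\sharp|_s\le\delta_0$ and keeps $U$ in the range of the change of variables. The set
$$\mathcal B=\{U\in C_TY^{s-1}:\ \sup_t|U|_s\le r_0\}$$
is closed in $C_TY^{s-1}$, by weak compactness of balls in $Y^s$.

For $U\in\mathcal B$, let $\Phi(U)$ be the periodic solution of $L_{U^\sharp}u=G$. By Lemma 5, $\sup_t|\Phi(U)|_s\lesssim\delta$, so $\Phi$ maps $\mathcal B$ into itself for small $\delta$. Moreover,
$$L_{U_1^\sharp}\big(\Phi(U_1)-\Phi(U_2)\big)=-B\big(U_1^\sharp-U_2^\sharp,\Phi(U_2)\big).$$
Lemma 4(ii), (4) and (S2), all with $k=s-1$, give
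$$\sup_t|\Phi(U_1)-\Phi(U_2)|_{s-1}\lesssim\delta\sup_t|U_1-U_2|_{s-1}.$$
For small $\delta$, the map $\Phi$ therefore has exactly one fixed point $u_p$ in $\mathcal B$. By Lemma 5, $u_p\in C_TY^s$ and $\sup_t|u_p|_s\lesssim\|g\|_{L^2_TH^s}$. This proves (a). ∎

## 5. Stability: proof of (b)

Let $\Lambda=\|g\|_{L^2_TH^{s+1}}$. By (8) and (S2), the numbers $\lambda_n=\sup_t|\Phi^n(0)|_{s+1}$ satisfy $\lambda_{n+1}\le C\Lambda+C\delta\lambda_n$. For small $\delta$ they are $\lesssim\Lambda$. Hence $\sup_t|u_p|_{s+1}\lesssim\Lambda$, and $u_p\in C_TY^{s+1}$ by Lemma 3.

The function $u=u_p+y$ solves (2) exactly when
$$L_{u^\sharp}y=f:=-B(u^\sharp-u_p^\sharp,u_p).$$
Let $y$ be the maximal solution given by (H3), with data $\|y_0\|_{H^s}\lesssim\delta$. Let $[0,t_1)$ be the largest interval on which $y$ exists and $|u|_s<r_0$. On this interval, (4) gives
$$\|f\|_{F^{s-1}}\lesssim\delta|y|_{s-1},\qquad \|f\|_{F^s}\lesssim\delta|y|_s+\Lambda|y|_{s-1}.$$
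Apply Lemma 4(i), first with $k=s-1$ and then with $k=s$, and absorb the terms containing $\delta$:
$$\|y(t)\|_{H^{s-1}}^2+\int_0^t|y|_{s-1}^2\lesssim\|y_0\|_{H^{s-1}}^2, \tag{9}$$
$$\|y(t)\|_{H^s}^2+\int_0^t|y|_s^2\lesssim(1+\Lambda^2)\|y_0\|_{H^s}^2. \tag{10}$$

By (9), the velocity of $u$ satisfies $\|v\|\lesssim\delta$. Applying (5) to $u$ itself, we obtain
$$|u(t)|_s^2\lesssim\delta^2+\int_0^te^{-c(t-\tau)}\|g(\tau)\|_{H^s}^2\,d\tau\lesssim\delta^2,$$
with constants independent of $\Lambda$. Thus $|u|_s\le r_0/2$ for small $\delta$. Together with (10) and (H3), this forces $t_1=\infty$. Uniqueness follows from local uniqueness in (H3).

Finally, apply (5) to $y$ with $k=s$. Its right side is integrable on $(0,\infty)$ by (10). Hence $\|y(t)\|_{W^{1,\infty}}\lesssim|y(t)|_s\to0$. ∎

## 6. Spatial decay: proof of (c)

In this section and the next, $u=(q,v)$ is the periodic solution and $W=u^\sharp$. Recall that $\sup_t|u|_s\lesssim\delta$.

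**Step 1: subtract a stationary potential.** Put $h=\nabla\bar q+\overline{\rho v}\in L^2$. Averaging the continuity equation in (1) and the velocity equation in (2) gives
$$\Delta\bar q=\operatorname{div}h,\qquad h=\overline{g+(\rho-1)v-v\cdot\nabla v-\kappa(q)\nabla q}. \tag{11}$$

Let $\Gamma$ be the fundamental solution of $\Delta$. Then $\bar q=\nabla\Gamma*h$, with summation over components. Indeed, both sides lie in $L^{2^*}$, the right side by the Hardy–Littlewood–Sobolev inequality, and their difference is harmonic.

Let $\chi$ be a radial mollifier supported in the unit ball, and put $K=\chi*\nabla\Gamma$ and $J=\nabla\Gamma-K$. By the mean value property, $K=\nabla\Gamma$ outside the unit ball. Thus $J$ is integrable and supported in the closed unit ball, while
$$|\partial^\alpha K|\lesssim\langle x\rangle^{1-d-|\alpha|}.$$
For $\beta=\chi*\bar q$ we have
$$\beta=K*h,\qquad \bar q-\beta=J*h,\qquad \Delta\beta=\nabla\chi*h. \tag{12}$$

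Set $b=(\beta,-\nabla\beta)$ and $z=u-b$. Then $|b|_{s+1}\lesssim\|\nabla\bar q\|\lesssim\delta$. Also $z\in L^\infty_TH^s$, because $q-\beta=(q-\bar q)+J*h$ and $\partial_tq\in L^\infty_TL^2$. By direct substitution,
$$L_Wz=(\Delta\beta,g)-B(W,b). \tag{13}$$

**Step 2: conjugate by a weight.** For $0<\eta\le1$ and $n\ge1$, let
$$p(x)=\langle\eta x\rangle^{1-d},\qquad w(x)=\frac{p(x/n)}{p(x)}.$$
The weight $w$ is bounded, and it increases to $\langle\eta x\rangle^{d-1}$ as $n\to\infty$. Uniformly in $n$ and $\eta$,
$$\|\nabla\log w\|_{W^{s,\infty}}\lesssim\eta,\qquad|\partial^\alpha w|\lesssim w .$$
We have
$$L_W(wz)=wL_Wz+\textstyle\sum_j(\partial_j\log w)A_j(W)\,wz, \tag{14}$$
and the last term has $H^s$ norm $\lesssim\eta\|wz\|_{H^s}$. Fix $\eta$ small enough to absorb it in Lemma 4(iii). Then
$$\sup_t\|wz\|_{H^s}\lesssim\|wL_Wz\|_{L^2_TH^s}+\|w(\bar q-\beta)\|. \tag{15}$$
From now on constants may depend on $\eta$, but not on $n$.

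**Step 3: estimate the potential.** We claim that
$$\|w(\bar q-\beta)\|+\|w\Delta\beta\|_{H^s}+\|wb\|_{W^{s,\infty}}\lesssim\|wh\|. \tag{16}$$
The first two bounds follow from (12) and Young's convolution inequality, since $w(x)\lesssim w(y)$ for $|x-y|\le1$. For the third we use
$$w(x)\,p(x-y)\lesssim w(y)\big(p(x-y)+p(y)\big). \tag{17}$$
If $|x|\le|y|$, this holds because $w$ is radially nondecreasing. If $|x|>|y|$, then $w(x)\le w(y)p(y)/p(x)$, because $wp$ is radially decreasing. Now (17) follows from $1/p(x)\lesssim1/p(y)+1/p(x-y)$.

We have $|\partial^\alpha K|\lesssim p$, and $p\in L^2$ because $d\ge3$. By (17) and the Cauchy–Schwarz inequality,
$$w|\partial^\alpha\beta|\lesssim\|p\|\,\|wh\|$$
for each $\alpha$. This proves (16).

**Step 4: absorb.** Let $m=\sup_t\|wu\|_{M^s}$, which is finite because $w\in W^{s,\infty}$. By (11),
$$\|wh\|\lesssim N+\sup_t\big(\|wu\|_{L^\infty}|u|_1\big)\lesssim N+\delta m.$$
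The smooth function $\kappa(q)/q$ of $q$ is bounded in $M^s$, so $\|wW\|_{M^s}\lesssim m$. Therefore
$$\|wB(W,b)\|_{H^s}=\|B(wW,b)\|_{H^s}\lesssim m\|\nabla b\|_{H^s}\lesssim\delta m .$$
Combining these bounds with (13), (15) and (16), we get
$$m\le\|wb\|_{W^{s,\infty}}+\sup_t\|wz\|_{H^s}\lesssim N+\delta m .$$
For small $\delta$ this gives $m\lesssim N$. Letting $n\to\infty$, we obtain
$$\|h\|_{L^2_{d-1}}+\|\langle x\rangle^{d-1}b\|_{W^{s,\infty}}+\sup_t\|z\|_{H^s_{d-1}}\lesssim N. \tag{18}$$

Now (14) and Lemma 4(iii) apply with $w=\langle\eta x\rangle^{d-1}$, and show that $z\in C_TH^s_{d-1}$. Hence
$$\langle x\rangle^{d-1}u\in C_TM^s\quad\text{and}\quad u\in C_TH^s,\qquad\text{with norms }\lesssim N. \tag{19}$$
The second assertion uses $L^\infty_{d-1}\subset L^2$. Since $M^s\subset W^{1,\infty}$ and $a$ is a smooth function of $q$ vanishing at $0$, (c) follows. ∎

## 7. The norm of Tang and Tsuda: proof of (d)

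It remains to read off the $X^s$ norm from (18). We use the elementary fact that convolution with a Schwartz function is bounded on every $L^p_\ell$, and that derivatives may be put on the kernel. In particular, $P_1$ is bounded on $Z$ and on $H^s_{d-1}$, and it maps $L^\infty_{d-1}\cap L^2_1$ into $Z$.

Write $a=q+q\,\vartheta(q)$, with $\vartheta$ smooth and $\vartheta(0)=0$. By (19), (S1) and (S2), $\|q\,\vartheta(q)\|_{C_TH^s_{d-1}}\lesssim N^2\le N$. Hence
$$(a,v)=b+\tilde z,\qquad\|\tilde z\|_{C_TH^s_{d-1}}\lesssim N.$$

*The time-dependent part.* We have $\partial_tu=\partial_tz$. Solving (13) for $\partial_tz$ and using (16), (18) and (19), we find that $\partial_tq$ and $\partial_tv-g$ have norm $\lesssim N$ in $C_TH^{s-1}_{d-1}$. By (S1) and (S2), so do $\partial_ta$ and $\partial_t\rho$. This bounds the last term of the $X^s$ norm.

Since $d\ge3$, both $H^{s-1}_{d-1}$ and $L^\infty_d$ embed in $L^\infty_{d-1}\cap L^2_1$. Therefore
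$$\|P_1\tilde z\|_{C^1_TZ}+\|P_\infty\tilde z\|_{C_TH^s_{d-1}}\lesssim N+\|g\|_{C_TL^\infty_d}.$$

*The stationary part.* Estimate (18) bounds every term of $\|b\|_Z$ except $\|\nabla^2\beta\|_{L^2_1}$. For this term, Young's inequality and $L^2_{d-1}\subset L^1\cap L^2_1$ give
$$\|\nabla^2\beta\|_{L^2_1}\lesssim\|\nabla^2K\|_{L^2_1}\|h\|_{L^1}+\|\nabla^2K\|_{L^1}\|h\|_{L^2_1}\lesssim N.$$
Thus $\|P_1b\|_Z\lesssim N$.

Finally, $P_\infty\beta=(P_\infty\Delta^{-1}\nabla\chi)*h$. This kernel is a Schwartz function, because the symbol of $P_\infty$ vanishes near the origin. So $\|P_\infty b\|_{H^s_{d-1}}\lesssim N$. This completes the proof of Theorem 1. ∎

## 8. The correction of the index is necessary

Damping, unlike viscosity, gains no derivative on the divergence-free part of the velocity.

**Proposition 6.** There are no constants $\delta,C>0$ with the following property: for every smooth time-independent $g$ supported in the unit ball, with $\|g\|_{H^{s-1}}\le\delta$, system (1) has a solution $(a,v)\in C_TY^s$ with $\sup_t\|v\|_{H^s}\le C\|g\|_{H^{s-1}}$.

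For such forces the quantity $[g]_s$ as printed in [13] is $\lesssim\|g\|_{H^{s-1}}$, since $s-1>d/2$. So the proposition rules out the printed index.

*Proof.* Suppose such constants exist. Take $g=\varepsilon\varphi$, where $\varphi\ne0$ is smooth, divergence free and supported in the unit ball. Average the equation
$$\partial_tv+v\cdot\nabla v+\rho^{-1}\nabla P(\rho)+v=\varepsilon\varphi$$
in time, and test it with the divergence-free field $\sum_{|\alpha|\le s}(-1)^{|\alpha|}\partial^{2\alpha}\varphi$. The pressure term is a gradient and drops out. For fixed $\varphi$, the convection term is $O(\varepsilon^2)$. Hence
$$\varepsilon\|\varphi\|_{H^s}^2=\langle\bar v,\varphi\rangle_{H^s}+O(\varepsilon^2)\le C\varepsilon\|\varphi\|_{H^{s-1}}\|\varphi\|_{H^s}+O(\varepsilon^2).$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\|\varphi\|_{H^s}\le C\|\varphi\|_{H^{s-1}}$ for all such $\varphi$. This fails for $\varphi(\lambda x)$ as $\lambda\to\infty$. ∎
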